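# Event Study Designs without Spherical Errors: Minimax Efficient Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The imputation estimator of Borusyak, Jaravel, and Spiess (2024) is efficient in staggered difference-in-differences designs when errors are spherical. We determine what can be achieved when their covariance over time is arbitrary and unknown, and the number of periods may be comparable to the number of units. With normal errors and a common covariance, a sequential imputation estimator inflates the variance of infeasible generalized least squares by at most $(n-2)/(n-\bar E)$, where $n$ is the number of never-treated units and $\bar E$ is the last event date. For standard event study coefficients no estimator has a better guarantee, and none has a finite one if $n\le\bar E$. When each cohort has its own covariance, we find the minimax inflation up to a term of the order of the inverse cohort size, for any number of cohorts. Without normality, a cross-fitted estimator is exactly unbiased, and it is efficient whenever the number of pre-treatment periods is small relative to cohort size.

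## 1 Introduction

In an event study, units adopt a treatment at different dates and are compared with units that are still untreated. Many estimators remain unbiased in such designs under heterogeneous treatment effects, so the choice among them turns on precision. In this paper, we ask how precise an estimator can be when nothing is known about the serial correlation of the errors. We first bound the cost of this ignorance from below, for all estimators and in finite samples. We then construct estimators that attain the bounds.

Our starting point is the main theorem of Borusyak, Jaravel, and Spiess (2024, henceforth BJS), for the model
$$Y_{it}=\alpha_i+\beta_t+D_{it}\tau_{it}+\varepsilon_{it}.\tag{1}$$
With spherical errors, the best linear unbiased estimator of a weighted sum of the $\tau_{it}$ fits the fixed effects on untreated observations and imputes the rest. With any other known covariance its place is taken by generalized least squares (GLS), which we call the *oracle*. For an unrestricted and unknown covariance, the efficiency guarantees we are aware of hold the number of periods fixed. BJS (Appendix A.5) caution that these gains may vanish in moderately long panels.

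In Section 2, we measure an estimator by the largest ratio of its mean squared error to the oracle variance. In Section 3, we prove lower bounds on this ratio that cover nonlinear and biased estimators.

In Section 4, we obtain three results. First, suppose errors are normal with a common covariance. A sequential imputation estimator, whose imputation step does not depend on the estimand, then has ratio at most
$$\frac{n-2}{n-\bar E}.$$
This is the exact minimax value for the average effect at any horizon that the last cohort reaches. For every other estimand, the excess variance is minimax up to a factor that tends to one as $\bar E/n\to0$. Treated cohorts may consist of single units.

Second, let each cohort $g$, of size $I_g$, have its own covariance. For the standard estimands, and as long as the maximum below stays bounded, the minimax ratio is
$$\max_g\frac{I_g-2}{I_g-\min(g,\bar E)}+O\Big(\frac1{\min_gI_g}\Big).$$
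Thus the costs of estimating many covariance matrices do not accumulate. The bound is attained by feasible GLS once each sample covariance is divided by its effective residual degrees of freedom.

Third, we drop normality and let the covariance differ across all units. A cross-fitted estimator is exactly unbiased. Under bounded kurtosis its excess variance has the same order as in the normal case, and it admits conservative inference.

Our analysis has three limitations. The sharp constants require normality. We consider complete panels without covariates. Finally, our estimators do not dominate the BJS estimator, which is the oracle if errors happen to be spherical.

Our paper contributes to the literature on efficient event study estimation. Harmon (2023) treats random walk errors. Wooldridge (2021) and BJS discuss feasible GLS, which for unrestricted covariances goes back to Kiefer (1980); Hausman and Kuersteiner (2008) document its small-sample problems. Marcus and Sant'Anna (2021) and Arora and Bijani (2026) propose moment-based estimators. The closest papers are Chen, Sant'Anna, and Xie (2025) and Chaudhuri (2026), whose theory keeps the number of periods fixed. The first attains the semiparametric bound under random sampling and, unlike us, allows covariates. The second attains the best variance within a parametric working model. It also shows that the infeasible estimator of the first is GLS with cohort-specific covariances. Relative to these papers, we give finite-sample guarantees, let the numbers of periods and cohorts grow, and prove matching lower bounds.

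Several of our tools are borrowed. For a single regression, the inflation factor is classical (Rao 1967; see also Chaudhuri 2026, Lemma 1), as is the use of normal priors to prove minimaxity (see Mourtada 2022). Sequential regression is Anderson's (1957) method for monotone missing data. Morrison (1971) and Kanda and Fujikoshi (1998) give exact variances for patterns with few steps, and Arkhangelsky and Samkov (2024) use a different sequential imputation for event studies. Our degrees-of-freedom equations resemble those of restricted maximum likelihood (Harville 1977), and we analyze them with the Stein calculus of Bellec and Zhang (2021) and Bellec (2023). Cross-fitting follows Wager et al. (2016) and Chernozhukov et al. (2018), and one step adapts the method of Koltchinskii and Mendelson (2015).

## 2 Setting

We observe $I$ units in periods $t=1,\dots,T$. Unit $i$ has a non-stochastic event date $E_i\in\{2,\dots,T,\infty\}$, and $D_{it}=\mathbf 1[t\ge E_i]$. Let $\mathcal T_t$ be the set of units treated in period $t$, and $n_t$ the number of other units. Cohort $g$ consists of the $I_g\ge1$ units with $E_i=g$, and $I_{\min}=\min_gI_g$. There are $n=I_\infty\ge1$ never-treated units, which can be arranged by dropping periods in which everyone is treated. We write $\bar E$ for the last finite event date, assume $\bar E\ge3$, and put $e_g=\min(g,\bar E)$.

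**Estimation Target.** $\tau_w=\sum_{it}w_{it}\tau_{it}$, for known weights $w\ne0$ that vanish when $D_{it}=0$.

We call $w$ *cohort-level* if $w_{it}=\omega_{gt}/I_g$ for all $i$ in cohort $g$. Examples are the overall average effect on the treated (ATT) and the ATT at horizon $h=t-E_i$.

**Assumption 1** (Parallel trends, no anticipation, and clustering). *Equation (1) holds with unrestricted non-stochastic $\alpha_i,\beta_t,\tau_{it}$. The vectors $\varepsilon_i=(\varepsilon_{it})_t$ are independent across units, with mean zero and finite nonsingular covariance matrices.*

We normalize $\beta_1=0$ and work with $X_i=(Y_{it}-Y_{i1})_{t=2}^T$ and $\Sigma_i=\operatorname{Var}[X_i]$. The following assumptions are imposed only where stated.

**Assumption 2** (Common covariance). *$\Sigma_i=\Sigma$ for an unknown $\Sigma$.*

**Assumption 2′** (Cohort-specific covariance). *$\Sigma_i=\Sigma_g$ for all $i$ in cohort $g$, for unknown $\Sigma_g$.*

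**Assumption 3** (Normal errors). *Each $\varepsilon_i$ is multivariate normal.*

The linear unbiased estimators of $\tau_w$ are the sums $\sum_iv_i'X_i$ with
$$v_{it}=w_{it}\ \text{ whenever }D_{it}=1,\qquad\sum_iv_i=0.\tag{2}$$
The oracle $\hat\tau^*$ is the one with the smallest variance, denoted $V^*$. Under Assumptions 1, 2, and 3, define
$$R(w)=\inf_{\hat\tau}\ \sup\ \frac{\mathbb E(\hat\tau-\tau_w)^2}{V^*},$$
where the infimum is over all estimators and the supremum is over all parameters.

Under Assumption 2′, each covariance has to be learned within its cohort, where dispersion in the effects acts as noise. For cohort-level $w$ and cohort–period average effects $\bar\tau_{gt}$, let
$$\sigma_\tau^2=\sum_i\Big(\sum_tw_{it}(\tau_{it}-\bar\tau_{E_it})\Big)^2.$$
This is the term by which the BJS variance estimate is conservative. Under Assumptions 1, 2′, and 3, define
$$R'(w)=\inf_{\hat\tau}\ \sup\ \frac{\mathbb E(\hat\tau-\tau_w)^2+\sigma_\tau^2}{V^*+\sigma_\tau^2}.$$
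With randomly sampled units, idiosyncratic effects are part of the errors and $\sigma_\tau^2=0$. Our bounds on $R'(w)$ are unchanged if the supremum is restricted to that case.

The bounds involve the function
$$\rho(k,e)=\frac{k-2}{k-e}\quad\text{for }k>e\ge3,$$
with $\rho(k,e)=\infty$ if $e\ge3$ and $k\le e$, and $\rho(k,2)=1$.

## 3 Challenges Posed by an Unknown Covariance

In this section, we describe the oracle and then show how closely a feasible estimator can approach it. Proofs are in Appendix A.

### 3.1 Common Covariance

For $c\in\mathbb R^I$, let $\Pi_sc$ have entries $c_i$ on $\mathcal T_s$ and $-n_s^{-1}\sum_{j\in\mathcal T_s}c_j$ elsewhere. Put $J_s^*(c)=\|\Pi_sc\|^2$ and $w_{\cdot t}=(w_{it})_i$.

**Proposition 1** (Oracle variance). *Under Assumptions 1 and 2, write $\Sigma=LL'$ with $L$ lower triangular, $X_i-\mathbb EX_i=L\eta_i$, and $c^s=\sum_tL_{ts}w_{\cdot t}$. Then*
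$$\hat\tau^*-\tau_w=\sum_{s=2}^T(\Pi_sc^s)'\eta_{\cdot s},\qquad V^*=\sum_{s=2}^TJ_s^*(c^s).$$

The vector $c^s$ lies in $\mathcal C_s=\operatorname{span}\{w_{\cdot t}:t\ge s\}$. The difficulty of an estimand is measured by
$$\Theta(w)=\sup\Big\{\frac1{n_s}\sum_{r=2}^{s-1}\Big(1-\frac{J_r^*(c)}{J_s^*(c)}\Big):\ 2\le s\le\bar E,\ c\in\mathcal C_s,\ J_s^*(c)>0\Big\},$$
which depends only on $w$ and the design. For the overall ATT it equals $n^{-1}\sum_{r=2}^{\bar E-1}(1-o_r/o_{\bar E})$, where $o_r=(I-n_r)/n_r$.

We say that $w$ *isolates the last cohort* if some nonzero $c\in\mathcal C_{\bar E}$ vanishes outside cohort $\bar E$. This holds for the horizon-$h$ ATT whenever $\bar E+h\le T$, and for every $w$ in a non-staggered design.

**Proposition 2** (Lower bound with a common covariance). *For every $w$,*
$$R(w)\ge1+\frac{\Theta(w)}{\big(1+\sqrt{\bar E/n}\big)^2}.$$
*If $w$ isolates the last cohort, then $R(w)\ge\rho(n,\bar E)$.*

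### 3.2 Cohort-Specific Covariances

For cohort-level $w$ and $t\ge\bar E$, unbiasedness forces a total weight $\omega_{\infty t}=-\sum_{g<\infty}\omega_{gt}$ on the never-treated units. Call cohort $g$ *active* if $\omega_{gt}\ne0$ for some $t\ge e_g$. All cohorts are active for the overall ATT, and for the horizon-$h$ ATT with $\bar E+h\le T$.

**Proposition 3** (Lower bound with cohort-specific covariances). *For cohort-level $w$ and every active cohort $g$, $R'(w)\ge\rho(I_g,e_g)$.*

A single active cohort that is small relative to its pre-treatment history therefore rules out efficiency, however large the sample.

## 4 Estimation and Inference

We now give estimators that attain these bounds under normality, and then remove that assumption.

### 4.1 Sequential Imputation

**Theorem 1** (Minimax imputation). *Suppose Assumptions 1, 2, and 3 hold and $n>\bar E$. Set $\hat X_{it}=X_{it}$ for untreated observations, and perform Steps 1 and 2 for $t=2,\dots,T$ in turn:*

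1. *Among the units untreated at $t$, regress $X_{it}$ by least squares on a constant and the $\hat X_{is}$ with $2\le s<\min(t,\bar E)$;*
2. *For each unit treated at $t$, let $\hat X_{it}$ be the fitted value at its own regressors;*
3. *At the end, set $\hat\tau^{\rm seq}=\sum_{it}w_{it}(X_{it}-\hat X_{it})$.*

*Then $\hat\tau^{\rm seq}$ is unbiased. Its variance is $\sum_{s=2}^TJ_{\min(s,\bar E)}(c^s)$, where the quadratic forms $J_2,\dots,J_{\bar E}$ solve*
$$(n_s-s)J_s=(n_s-2)J_s^*-\sum_{r=2}^{s-1}J_r.\tag{3}$$
*For every $w$ and $\Sigma$,*
$$\frac{\operatorname{Var}[\hat\tau^{\rm seq}]}{V^*}\le\min\Big\{\frac{n-2}{n-\bar E},\ 1+\frac{\Theta(w)}{1-\bar E/n}\Big\}.$$
*If $w$ isolates the last cohort, $\hat\tau^{\rm seq}$ is minimax among all estimators and $R(w)=(n-2)/(n-\bar E)$.*

For example, with 30 never-treated units and a last event in period 16, not knowing $\Sigma$ doubles the variance that can be guaranteed. Periods after the last event add nothing to this cost. For arbitrary $w$, Theorem 1 and Proposition 2 give $R(w)-1=(1+o(1))\Theta(w)$ as $\bar E/n\to0$, and the same imputed values attain this for all $w$.

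### 4.2 Degrees-of-Freedom Correction

For cohort-level $w$, let $\mathcal V$ be the affine set of weights $v=(v_g)$ for which $\sum_gv_g'\bar X_g$ satisfies (2), where $\bar X_g$ is the cohort mean. Under Assumption 2′ the oracle has this form, by symmetry. Let the columns of $U$ be a basis of $\mathcal U=\mathcal V-\mathcal V$, with row blocks $U_g$. Let $S_g=\sum_{i:E_i=g}(X_i-\bar X_g)(X_i-\bar X_g)'$. For positive numbers $\gamma=(\gamma_g)$, define
$$F_g=\frac{U_g'S_gU_g}{I_g\gamma_g},\qquad\mathrm{df}_g(\gamma)=\operatorname{tr}\Big[\Big(\sum_kF_k\Big)^{-1}F_g\Big].$$
This is the number of degrees of freedom that cohort $g$ spends on fitting the weights.

**Theorem 2** (Minimax estimation with cohort-specific covariances). *Suppose Assumptions 1, 2′, and 3 hold and $w$ is cohort-level. For some $\kappa<1$, let $e_g\le\kappa I_g$ and $I_g\ge10/(1-\kappa)$ for all $g$. Consider the following steps:*

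1. *Solve $\gamma_g=I_g-1-\mathrm{df}_g(\gamma)$ for all $g$;*
2. *Let $\hat v$ minimize $\sum_gv_g'S_gv_g/(I_g\gamma_g)$ over $\mathcal V$;*
3. *Set $\hat\tau^{\rm df}=\sum_g\hat v_g'\bar X_g$.*

*Step 1 has a unique solution almost surely, $\hat\tau^{\rm df}$ is unbiased, and*
$$\frac{\operatorname{Var}[\hat\tau^{\rm df}]+\sigma_\tau^2}{V^*+\sigma_\tau^2}\le\max_g\rho(I_g,e_g)+\frac{C_\kappa}{I_{\min}},$$
*where $C_\kappa$ depends only on $\kappa$. If all cohorts are active, then*
$$0\le R'(w)-\max_g\rho(I_g,e_g)\le C_\kappa/I_{\min}.$$

Conventional feasible GLS sets $\gamma_g=I_g-1$. A cohort that spends many degrees of freedom then appears less noisy than it is, and Step 1 offsets this. Solving Step 1 amounts to maximizing a strictly concave function.

Together with Proposition 3, the theorem covers the whole range of panel lengths. Suppose all cohorts are active, $I_{\min}\to\infty$, and $\max_ge_g/I_g\to q$. Then $R'(w)\to1/(1-q)$ if $q<1$, and $R'(w)\to\infty$ otherwise. In particular, oracle efficiency is attainable if and only if $q=0$.

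### 4.3 Estimation without Normality

We treat two cases together. In each, units are grouped into *cells*, and the covariance of each cell is learned from a *donor* cohort.

(a) The weights $w$ are cohort-level and the $\Sigma_i$ are unrestricted. Cells are cohorts, and each is its own donor.

(b) The weights $w$ are arbitrary and Assumption 2 holds. The never-treated units form one cell, and every other unit is its own cell. The never-treated cohort is the only donor, and we set $\sigma_\tau^2=0$.

Cell $k$ has size $I_k$, mean $\bar X_k$, and average covariance $\bar\Sigma_k$. Define $\mathcal V$ and $\mathcal U$ as before, with cells in place of cohorts. Let $v^\circ$ minimize the variance $Q(v)=\sum_kv_k'\bar\Sigma_kv_k/I_k$ over $\mathcal V$, with estimator $\hat\tau^\circ$ and variance $V^\circ$. We have $V^\circ=V^*$ under Assumption 2 or 2′. In general, $\hat\tau^\circ$ is the best linear unbiased estimator that treats the units of a cell alike, a class that includes the BJS estimator.

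The researcher chooses a large $M\ge1$. With $|v|^2=\sum_k\|v_k\|^2/I_k$, let $\mathcal V_M$ be the set of $v\in\mathcal V$ for which $|v|^2$ is at most $M$ times its minimum over $\mathcal V$.

**Assumption 4** (Kurtosis and conditioning). *For a unit $j$ drawn uniformly from any donor cohort, every nonzero linear combination of $X_j$ has kurtosis at most $K$. The eigenvalues of all $\bar\Sigma_k$ lie in $[\lambda,M\lambda]$ for some $\lambda>0$.*

Let $q=\max_ge_g/I_g$ and $I_0=\min_gI_g\ge2$, both taken over donors. A *split* selects $\lfloor I_g/2\rfloor$ units from each donor $g$.

**Theorem 3** (Unbiased and efficient cross-fitting). *Define $\hat\tau^{\rm cf}$ by the following steps:*

1. *Given a split, let $\hat\Omega_k$ be the empirical covariance matrix of $X_i$ among the selected units of the donor of cell $k$;*
2. *Let $\hat v$ minimize $\hat Q(v)=\sum_kv_k'\hat\Omega_kv_k/I_k$ over $\mathcal V_M$, breaking ties by the smallest $|v|$;*
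3. *Apply $\hat v_k$ to the mean of $X_i$ over the unselected units of cell $k$, sum over cells, and average over all splits.*

*Under Assumption 1 alone, $\hat\tau^{\rm cf}$ is unbiased. There are absolute constants $c_0,C>0$ such that, in case (a) or (b), Assumption 4 and $q\le c_0/K^2$ imply*
$$\operatorname{Var}[\hat\tau^{\rm cf}]\le V^\circ+C\delta(V^\circ+\sigma_\tau^2),\qquad\delta=Kq+M^2\exp(-c_0I_0/K^2).$$

The second term of $\delta$ is negligible for bounded $K$ even if $M=\exp(\sqrt{I_0})$. If $\sigma_\tau^2=O(V^\circ)$, efficiency then follows from $q\to0$, which is the threshold found under normality. In case (b) this reads $\bar E/n\to0$, with no condition on the treated cohorts. Averaging over randomly drawn splits preserves unbiasedness and approximates $\hat\tau^{\rm cf}$ arbitrarily well.

### 4.4 Conservative Inference

Let $\hat\sigma^2$ be the average of $\hat Q(\hat v)$ over splits.

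**Proposition 4** (Standard errors and asymptotic normality). *Consider a sequence of panels satisfying the conditions of Theorem 3, with $\delta\to0$ and $\sigma_\tau^2=O(V^\circ)$. Then $\hat\sigma^2/(V^\circ+\sigma_\tau^2)\to_p1$. Moreover, $(\hat\tau^{\rm cf}-\tau_w)/\sqrt{V^\circ}\to_d\mathcal N(0,1)$ in case (a), and in case (b) whenever the same holds for the oracle.*

The usual confidence intervals are thus asymptotically conservative, and exact when $\sigma_\tau^2=0$.

## 5 Conclusion

We have characterized the cost of dropping spherical errors from the efficiency theory of event studies. It is governed by the length of the pre-treatment history relative to the number of units from which a covariance can be learned. Sequential imputation attains the minimal cost under a common covariance, and corrected feasible GLS attains it up to a vanishing term under cohort-specific covariances. Sharp constants without normality remain open, as does the exact finite-sample value of $R(w)$ for estimands such as the overall ATT.

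## References

Anderson, T. W. (1957). Maximum likelihood estimates for a multivariate normal distribution when some observations are missing. *JASA* 52.

Arkhangelsky, D., and A. Samkov (2024). Sequential synthetic difference in differences. arXiv:2404.00164.

Arora, P., and R. Bijani (2026). Efficient estimation of treatment effects under staggered adoption: GMM approach. Ashoka University Economics Discussion Paper 163.

Bellec, P. C. (2023). Out-of-sample error estimation for M-estimators with convex penalty. *Information and Inference* 12.

Bellec, P. C., and C.-H. Zhang (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Annals of Statistics* 49.

Borusyak, K., X. Jaravel, and J. Spiess (2024). Revisiting event-study designs: Robust and efficient estimation. *Review of Economic Studies* 91.

Chaudhuri, S. (2026). Targeted feasible generalized least squares. arXiv:2611.35281.

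Chen, X., P. H. C. Sant'Anna, and H. Xie (2025). Efficient difference-in-differences and event study estimators. arXiv:2506.17729.

Chernozhukov, V., et al. (2018). Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal* 21.

Halko, N., P.-G. Martinsson, and J. A. Tropp (2011). Finding structure with randomness. *SIAM Review* 53.

Harmon, N. A. (2023). Difference-in-differences and efficient estimation of treatment effects. Working paper.

Harville, D. A. (1977). Maximum likelihood approaches to variance component estimation and to related problems. *JASA* 72.

Hausman, J., and G. Kuersteiner (2008). Difference in difference meets generalized least squares. *Journal of Econometrics* 144.

Kanda, T., and Y. Fujikoshi (1998). Some basic properties of the MLE's for a multivariate normal distribution with monotone missing data. *American Journal of Mathematical and Management Sciences* 18.

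Kiefer, N. M. (1980). Estimation of fixed effect models for time series of cross-sections with arbitrary intertemporal covariance. *Journal of Econometrics* 14.

Koltchinskii, V., and S. Mendelson (2015). Bounding the smallest singular value of a random matrix without concentration. *IMRN* 2015.

Marcus, M., and P. H. C. Sant'Anna (2021). The role of parallel trends in event study settings. *JAERE* 8.

Morrison, D. F. (1971). Expectations and variances of maximum likelihood estimates of the multivariate normal distribution parameters with missing data. *JASA* 66.

Mourtada, J. (2022). Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. *Annals of Statistics* 50.

Rao, C. R. (1967). Least squares theory using an estimated dispersion matrix and its application to measurement of signals. *Fifth Berkeley Symposium* 1.

Wager, S., W. Du, J. Taylor, and R. Tibshirani (2016). High-dimensional regression adjustments in randomized experiments. *PNAS* 113.

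Wooldridge, J. M. (2021). Two-way fixed effects, the two-way Mundlak regression, and difference-in-differences estimators. Working paper.

## Appendix A: Proofs

We write $\mathbb I$ for an identity matrix and use three known facts.

**(F1)** Let $S$ be a $d\times d$ standard Wishart matrix with $k-1$ degrees of freedom. Then $\mathbb E(S+\lambda\mathbb I)^{-1}=\chi\mathbb I$, with $\chi\ge1/(k+\lambda)$ by Jensen's inequality. As $\lambda\downarrow0$, $\chi$ increases to $1/(k-d-2)$ if $k>d+2$, and to infinity otherwise.

**(F2)** Let $z$ be standard normal, and let the vector field $f$ be weakly differentiable, with $f$ and $\nabla f$ square integrable. Then $\mathbb E[z'f-\operatorname{div}f]=0$ and
$$\mathbb E(z'f-\operatorname{div}f)^2=\mathbb E\|f\|^2+\mathbb E\operatorname{tr}[(\nabla f)^2]$$
(Bellec and Zhang 2021, Theorem 2.1).

**(F3)** Let $Z$ be a $\nu\times p$ standard normal matrix with $\nu\ge p\ge2$, and $k=\nu-p+1$. Then $\mathbb P(\nu/\lambda_{\min}(Z'Z)\ge y^2)\le(3\nu/(ky))^k$ for $y>0$ (Halko, Martinsson, and Tropp 2011, Proposition A.3).

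### Proof of Proposition 1

Put $\tilde v_i=L'v_i$. A linear unbiased estimator has error $\sum_{is}\tilde v_{is}\eta_{is}$ and variance $\sum_{is}\tilde v_{is}^2$. Since $L$ is triangular and invertible, (2) is equivalent to requiring, for each $s$, that $\tilde v_{is}=c^s_i$ on $\mathcal T_s$ and $\sum_i\tilde v_{is}=0$. The minimizer is $\tilde v_{\cdot s}=\Pi_sc^s$. ∎

For $r<s$, the vector $\Pi_sc-\Pi_rc$ vanishes on $\mathcal T_r$ and sums to zero. It is thus orthogonal to $\Pi_rc$, and
$$\|\Pi_sc-\Pi_rc\|^2=J_s^*(c)-J_r^*(c).\tag{4}$$

### Proof of Proposition 2

*Step 1: A Bayes bound.* Fix a linear unbiased estimator $\hat\tau^0$, and a prior on the error covariance under which its error is square integrable. Let $P$ be the orthogonal projection onto the space of possible values of $\mathbb EY$, and let $\hat\varepsilon=(\mathbb I-P)\varepsilon$. Independently, draw the mean of $Y$ as $b\xi$, with $\xi$ standard normal on that space. The data are then equivalent to $(\hat\varepsilon,\xi+P\varepsilon/b)$. Estimating $\tau_w$ is equivalent to predicting $\hat\tau^0-\tau_w$, a linear function of $\varepsilon$.

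As $b\to\infty$, the law of $(\varepsilon,\xi+P\varepsilon/b)$ converges in total variation to that of $(\varepsilon,\xi)$. The least mean squared prediction error therefore converges for bounded functions of $\varepsilon$, and by truncation for square-integrable ones. So the Bayes risk tends to $\mathbb E\operatorname{Var}[\hat\tau^0-\tau_w\mid\hat\varepsilon]$.

Given the covariance, $\hat\tau^*-\tau_w$ has mean zero and is uncorrelated with $\hat\varepsilon$, hence independent of it. Also, $\hat\tau^0-\hat\tau^*$ is then a function of $\hat\varepsilon$. Since every Bayes risk is at most $R(w)\,\mathbb EV^*$,
$$R(w)\ge1+\frac{\mathbb E\operatorname{Var}[\hat\tau^0-\hat\tau^*\mid\hat\varepsilon]}{\mathbb EV^*}.\tag{5}$$

*Step 2: The prior.* Fix $3\le s\le\bar E$ and put $d=s-2$. Let $c=\sum_t\ell_tw_{\cdot t}$, where $\ell_t=0$ for $t<s$ and $\ell_s\ne0$. With independent standard normal $\eta_{ir}$ and $\epsilon>0$, set
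$$X_{it}-\mathbb EX_{it}=\epsilon\eta_{it}\mathbf 1[t\ne s]+\ell_ty_i,\qquad y_i=\eta_{is}+\sum_{r=2}^{s-1}\phi_r\eta_{ir}.$$
Let $\varepsilon_{i1}$ be independent standard normal, and draw $\phi\sim\mathcal N(0,\lambda^{-1}\mathbb I_d)$. This model has the form of Proposition 1, with $c^s=c$ and $c^r=\epsilon w_{\cdot r}+\phi_rc\,\mathbf 1[r<s]$ for $r\ne s$. Take $\hat\tau^0$ to be the oracle for $\phi=0$. Substituting $\eta_{is}=y_i-\sum_r\phi_r\eta_{ir}$ in Proposition 1 gives
$$\hat\tau^0-\hat\tau^*=\phi'm,\qquad m_r=(\Pi_sc-\Pi_rc)'\eta_{\cdot r}.$$

The residual $\hat\varepsilon$ is equivalent to the differences $X_{it}-X_{jt}$ between units untreated at $t$. These are equivalent to the differences of $\eta_{\cdot r}$ outside $\mathcal T_r$ for $r\ne s$, together with those of $y$ outside $\mathcal T_s$. Hence $m$ is a function of $\hat\varepsilon$. The posterior covariance of $\phi$ is $(S+\lambda\mathbb I)^{-1}$, where $S$ is the centered Gram matrix of $(\eta_{i2},\dots,\eta_{i,s-1})$ outside $\mathcal T_s$. The vector $m$ involves these observations only through their mean, so it is independent of $S$.

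By (F1) with $k=n_s$, (4), and (5), letting $\epsilon\to0$,
$$R(w)\ge1+\frac{\chi\sum_{r=2}^{s-1}\big(J_s^*(c)-J_r^*(c)\big)}{J_s^*(c)+\lambda^{-1}\sum_{r=2}^{s-1}J_r^*(c)}$$
whenever $J_s^*(c)>0$. By continuity, the restriction $\ell_s\ne0$ can be dropped.

*Step 3: Choice of $\lambda$.* Use $J_r^*\le J_s^*$ in the denominator and take $\lambda=\sqrt{n_sd}$. Then
$$(n_s+\lambda)(1+d/\lambda)=n_s\big(1+\sqrt{d/n_s}\big)^2\le n_s\big(1+\sqrt{\bar E/n}\big)^2,$$
which gives the first claim. For the second, take $s=\bar E$ and $c$ supported on the last cohort. Then $J_r^*(c)=0$ for $r<s$, so $R(w)\ge1+(\bar E-2)\chi$. Let $\lambda\downarrow0$. ∎

### Proof of Proposition 3

Choose $t\ge e_g$ with $\omega=\omega_{gt}\ne0$. Let all $Y_{i1}$ and $\eta_{is}$ be independent standard normal, and put $z_i=(1,\eta_{i2},\dots,\eta_{i,e_g-1})'$. In cohort $g$, set $X_{it}=\phi'z_i+\eta_{it}$ and $X_{is}=\epsilon\eta_{is}$ for $s\ne t$. In all other cohorts, set $X_i=\epsilon^2\eta_i$.

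If $g<\infty$, this is model (1) with $\tau_{it}=\phi_1$ in cohort $g$. If $g=\infty$, it is model (1) with $\beta_t=\phi_1$ and $\tau_{it}=-\phi_1$ in all other cohorts. The remaining mean parameters are zero. In both cases $\tau_w=\omega\phi_1$ and $\sigma_\tau^2=0$.

To bound $V^*$, start from any fixed $v\in\mathcal V$. For $2\le r<e_g$, subtract $\omega\phi_r/\epsilon$ from $v_{gr}$. Add it to $v_{\infty r}$ if $g<\infty$, and to $v_{\bar Er}$ otherwise. The result is unbiased, which shows that
$$V^*\le\omega^2/I_g+O\big(\epsilon^2(1+\|\phi\|^2)\big).$$

Draw $\phi\sim\mathcal N(0,\lambda^{-1}\mathbb I)$. For every $\epsilon$, the Bayes risk is $\omega^2\,\mathbb E[(\sum_iz_iz_i'+\lambda\mathbb I)^{-1}]_{11}$, with the sum over cohort $g$. At $\lambda=0$ this matrix entry is $1/I_g+\bar\eta'S^{-1}\bar\eta$, or infinite if $S$ is singular. Here $\bar\eta$ and $S$ are the mean and centered Gram matrix of the non-constant regressors, and they are independent. By (F1) and monotone convergence, the Bayes risk tends to $\omega^2\rho(I_g,e_g)/I_g$ as $\lambda\downarrow0$. Divide it by $\mathbb EV^*$, let $\epsilon\to0$, and then let $\lambda\downarrow0$. ∎

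### Proof of Theorem 1

*Step 1: Reduction to independent innovations.* In untreated periods $X_i$ agrees with $\beta+L\eta_i$. Let $\hat\eta$ result from running the imputation on $\eta$ in place of $X$. We claim that $\hat X_i=\beta+L\hat\eta_i$.

Suppose this holds before period $t$. The regressors at $t$ in the two procedures are then related by one invertible linear map, so they give the same fitted values for any dependent variable. The dependent variable is $\beta_t+\sum_{s\le t}L_{ts}\eta_{is}$. For $i\in\mathcal T_t$, the fitted value of $\eta_{\cdot s}$ is $\hat\eta_{is}$. Indeed, either $\eta_{\cdot s}$ is a regressor, or the regressions at $s$ and $t$ have the same sample and regressors. This proves the claim, and hence
$$\hat\tau^{\rm seq}-\tau_w=\sum_s\Delta_s(c^s),\qquad\Delta_s(c)=\sum_{i\in\mathcal T_s}c_i(\eta_{is}-\hat\eta_{is}).$$

Let $\mathcal F_s$ be generated by $\eta_{\cdot r}$ for $r\le s$. Given $\mathcal F_{s-1}$, $\Delta_s(c)$ is linear in $\eta_{\cdot s}$. We show below that $J_s(c):=\mathbb E\Delta_s(c)^2$ is finite. The terms are then uncorrelated with mean zero, and $J_s=J_{\bar E}$ for $s>\bar E$.

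*Step 2: The recursion.* Fix $c$ and $s\le\bar E$. For $2\le r\le s$, put $z_i^r=(1,\hat\eta_{i2},\dots,\hat\eta_{i,r-1})'$ and
$$m=\sum_{i\in\mathcal T_s}c_iz_i^r,\qquad G=\Big(\sum_{i\notin\mathcal T_s}z_i^rz_i^{r\prime}\Big)^{-1},\qquad a_r=m'Gm,\qquad b_r=\sum_{i\in\mathcal T_s}c_i^2+\mathbb Ea_r.$$
Then $b_2=J_s^*(c)$ and $b_s=J_s(c)$. Define $m_0$ and $G_0$ like $m$ and $G$, with $\mathcal T_r$ in place of $\mathcal T_s$. Thus $J_r(c)=\sum_{\mathcal T_r}c_i^2+\mathbb E[m_0'G_0m_0]$.

For $r<s$, regress $\eta_{ir}$ on $z_i^r$ outside $\mathcal T_s$, with coefficient $\hat\phi$ and residual sum of squares RSS. Let $\hat\phi_0$ be the coefficient obtained outside $\mathcal T_r$, and let $B=\mathcal T_s\setminus\mathcal T_r$. The partitioned inverse formula gives
$$a_{r+1}=a_r+\frac{N^2}{\rm RSS},\qquad N=\sum_{i\in B}c_i\eta_{ir}+m_0'\hat\phi_0-m'\hat\phi.$$

Condition on $\mathcal F_{r-1}$. The units outside $\mathcal T_s$ enter $N$ only through $\sum_{i\notin\mathcal T_s}z_i^r\eta_{ir}$. Therefore $N$ is independent of ${\rm RSS}\sim\chi^2_{n_s-r+1}$, and $\mathbb E[1/{\rm RSS}]=1/(n_s-r-1)$. We also have $\operatorname{Var}[\hat\phi]=G$ and $\operatorname{Var}[\hat\phi_0]=\operatorname{Cov}[\hat\phi_0,\hat\phi]=G_0$. The sum over $B$ is uncorrelated with $\hat\phi$ and has covariance $G_0(m-m_0)$ with $\hat\phi_0$. Hence
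$$\mathbb E[N^2\mid\mathcal F_{r-1}]=\sum_{i\in B}c_i^2+a_r-m_0'G_0m_0.$$
By induction all expectations are finite, and $\mathbb EN^2=b_r-J_r(c)$. It follows that
$$(n_s-r-1)b_{r+1}=(n_s-r)b_r-J_r(c).$$
Summing over $r=2,\dots,s-1$ gives (3).

*Step 3: The bounds.* Since $J_r\ge0$, (3) gives $J_s\le\frac{n_s-2}{n_s-s}J_s^*\le\rho(n,\bar E)J_s^*$. Since $a_r$ increases in $r$, we also have $J_s\ge J_s^*$ for every $s$. So for $c\in\mathcal C_s$,
$$(n_s-s)\big(J_s(c)-J_s^*(c)\big)\le\sum_{r=2}^{s-1}\big(J_s^*(c)-J_r^*(c)\big)\le n_s\Theta(w)J_s^*(c).$$
Sum over $s$, using $n_s-s\ge n_s(1-\bar E/n)$ and $c^s\in\mathcal C_{\min(s,\bar E)}$. Minimaxity follows from Proposition 2. ∎

### Proof of Theorem 2

Put $\nu_g=I_g-1$, $p_g=e_g-1$, and
$$m=\min_g(\nu_g-p_g)\ge(1-\kappa)I_{\min},\qquad\theta=\max_g\frac{p_g}{\nu_g-p_g}\le\frac\kappa{1-\kappa}.$$
Constants $C$ depend only on $\kappa$. Let $Q(v)=\sum_gv_g'\Sigma_gv_g/I_g$, with minimizer $v^*$ on $\mathcal V$. The $S_g$ are independent of the cohort means. Thus $\hat\tau^{\rm df}$ is unbiased given the $S_g$, and its mean squared error is $V^*+\mathbb EQ(\hat v-v^*)$. Since $1+\theta\le\max_g\rho(I_g,e_g)+1/m$, it suffices to prove
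$$\mathbb EQ(\hat v-v^*)\le(\theta+C/m)(V^*+\sigma_\tau^2).\tag{6}$$
Until Step 5, we assume that effects are constant within cohort–period cells.

*Step 1: Coordinates.* For $v\in\mathcal V$, the entries of $v_g$ with $t\ge e_g$ are fixed. All $v_g$ therefore lie in one subspace of dimension $p_g$. On it, choose orthonormal coordinates for $\Sigma_g/I_g$, and rescale $w$ so that $V^*=1$. Then $Q(v)=\|v\|^2$, $\|v^*\|=1$, and $v^*\perp\mathcal U$. Moreover $v_g'S_gv_g/I_g=\|Z_gv_g\|^2$ for independent $\nu_g\times p_g$ standard normal matrices $Z_g$.

Take $U$ orthonormal, let $Z=\operatorname{diag}(Z_g)$ and $\Gamma=\operatorname{diag}(\gamma_g\mathbb I_{\nu_g})$, and define
$$W=\Gamma^{-1/2}Z,\qquad G=U(U'W'WU)^{-1}U',\qquad H=WGW',$$
$$r=W\hat v=(\mathbb I-H)Wv^*,\qquad\psi=\Gamma^{-1/2}r.$$
The matrix $H$ is the projection onto $W\mathcal U$, and $\mathrm{df}_g=\operatorname{tr}H_{gg}\in[0,p_g]$. Any solution for $\gamma$ thus lies in the box $\prod_g[\nu_g-p_g,\nu_g]$, and one exists by Brouwer's theorem.

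Let $\Lambda=\max_g\nu_g/\lambda_{\min}(Z_g'Z_g)$. At a solution,
$$\|G\|\le\Lambda,\qquad\|\hat v\|^2\le\Lambda\|r\|^2,\qquad\|r\|^2\le(1+\theta)\sum_g\|Z_gv_g^*\|^2/\nu_g.$$
The last bound gives $\mathbb E\|r\|^4\le3(1+\theta)^2$. Apply (F3) to $Z_g$ with one extra column, so that $k=I_g-e_g\ge5+(1-\kappa)e_g/2$. Each value of $e_g$ occurs at most twice, so for $u\ge2$,
$$\mathbb P\big(\sqrt\Lambda\ge3u/(1-\kappa)\big)\le\sum_gu^{-(I_g-e_g)}\le Cu^{-5}.$$
Hence $\mathbb E\Lambda^2\le C$, and
$$\mathbb E[\Lambda\|r\|^2]\le C.\tag{7}$$

*Step 2: Uniqueness and stability of $\gamma$.* Let $x_g=\log\gamma_g$ and $\Delta=\operatorname{diag}(dx_g\mathbb I_{\nu_g})$. Then $dW=\Gamma^{-1/2}dZ-\frac12\Delta W$, and $dH$ is $(\mathbb I-H)\,dW\,GW'$ plus its transpose. Therefore
$$\sum_gdx_g\,d(\mathrm{df}_g)=2\big\langle(\mathbb I-H)\Delta WG,\ \Gamma^{-1/2}dZ\big\rangle-\|(\mathbb I-H)\Delta H\|_F^2.\tag{8}$$
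The projection $P$ onto the column space of $W$ is block diagonal and commutes with $\Delta$. Thus $(\mathbb I-H)\Delta H=(P-H)\Delta H$, and
$$\|(\mathbb I-H)\Delta H\|_F^2\le\|(P-H)\Delta\|_F^2=\sum_g(p_g-\mathrm{df}_g)\,dx_g^2.\tag{9}$$

Let $\Psi(\gamma)=\log\det(U'W'WU)+\sum_g(\nu_g\log\gamma_g-\gamma_g)$. We have $\gamma_g\,\partial\Psi/\partial\gamma_g=\nu_g-\mathrm{df}_g-\gamma_g$, so the solutions are the critical points of $\Psi$. By (8) and (9) with $dZ=0$, the second derivative of $\Psi$ in the direction $d\gamma_g=\gamma_g\,dx_g$ is at most $-\sum_g(\nu_g-p_g)dx_g^2$. The solution is therefore unique. By the implicit function theorem, it is smooth wherever all $Z_g$ have full column rank.

From now on $\gamma$ is this function of $Z$. Differentiate $\gamma_g+\mathrm{df}_g=\nu_g$, multiply by $dx_g$, and sum. By (8) and (9),
$$\sum_g(\nu_g-p_g)dx_g^2\le2m^{-1/2}\|\Delta WG\|_F\|dZ\|_F.$$
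Since $WG^2W'\preceq\Lambda H$, we have $\|\Delta WG\|_F^2\le\Lambda\theta\sum_g(\nu_g-p_g)dx_g^2$. Consequently
$$\|\nabla x_g\|^2\le4\theta\Lambda/m^2\quad\text{for every }g.\tag{10}$$

*Step 3: The derivative of $\psi$.* Differentiating $U'W'r=0$ gives $dr=(\mathbb I-H)\,dW\,\hat v-WG\,dW'r$. Hence
$$\Gamma^{1/2}d\psi=(\mathbb I-H)\Gamma^{-1/2}dZ\,\hat v-WG\,dZ'\psi-(\mathbb I-H)\Delta r.$$
Let $g(j)$ be the block containing row $j$, and $\iota_j$ the $j$th unit vector. Let $A_{jk}\in\mathbb R^{p_{g(k)}}$ be the gradient of $\psi_j$ with respect to row $k$ of $Z$. Split $A=A^1+A^2+A^3$ according to the three terms above, so that
$$A^1_{jk}=\frac{(\mathbb I-H)_{jk}}{\sqrt{\gamma_{g(j)}\gamma_{g(k)}}}\,\hat v_{g(k)},\qquad A^2_{jk}=-\frac{\psi_k}{\sqrt{\gamma_{g(j)}}}\,(GW'\iota_j)_{g(k)}.$$
Using $\operatorname{tr}(\mathbb I-H)_{gg}=\gamma_g$, then $GW'WG=G$, and then (10), we obtain
$$\sum_{jk}\|A^1_{jk}\|^2\le\frac{\|\hat v\|^2}m,\qquad\sum_{jk}\|A^2_{jk}\|^2\le\frac1m\sum_g\|\psi_g\|^2\operatorname{tr}G_{gg}\le\frac{\theta\Lambda\|r\|^2}m,$$
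$$\sum_{jk}\gamma_{g(j)}\|A^3_{jk}\|^2\le\sum_g\|r_g\|^2\|\nabla x_g\|^2\le\frac{4\theta\Lambda\|r\|^2}{m^2}.$$
By (7), $\mathbb E\sum_{jk}\|A_{jk}\|^2\le C/m$.

Now sum the diagonal terms within block $g$. The equation for $\gamma_g$ gives exactly
$$\sum_{j\in g}A^1_{jj}=\frac{\nu_g-\mathrm{df}_g}{\gamma_g}\,\hat v_g=\hat v_g.$$
Since $\|GW'\|^2\le\Lambda$, we have $\|\sum_{j\in g}A^2_{jj}\|^2\le\Lambda\|r_g\|^2/m^2$. By Cauchy–Schwarz, $\|\sum_{j\in g}A^3_{jj}\|^2\le(1+\theta)\gamma_g\sum_{j\in g}\|A^3_{jj}\|^2$. Thus
$$\Big(\sum_{j\in g}A_{jj}\Big)_g=\hat v+b,\qquad\mathbb E\|b\|^2\le C/m^2.\tag{11}$$

*Step 4: Stein's identities.* For a fixed vector $a=(a_g)$, let $f_a$ be the vector field whose component along row $j$ of $Z$ is $\psi_ja_{g(j)}$. Almost surely, each $Z_g$ keeps full column rank when any one row is deleted. So $f_a$ is smooth along almost every coordinate line, and Step 3 shows that (F2) applies. We have $\langle Z,f_a\rangle=r'Wa$ and $\operatorname{div}f_a=a'(\hat v+b)$. Also,
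$$\|f_a\|^2=\sum_g\|\psi_g\|^2\|a_g\|^2,\qquad\operatorname{tr}[(\nabla f_a)^2]=\sum_{jk}(a_{g(k)}'A_{jk})(a_{g(j)}'A_{kj})\le\sum_{jk}(a_{g(k)}'A_{jk})^2.$$

For $a=v^*$, we have $r'Wa=\|r\|^2$ and $a'\hat v=1$. The first identity in (F2) gives $\mathbb E\|r\|^2\le1+C/m$.

For $a\in\mathcal U$, we have $r'Wa=0$. Sum the second identity over the columns $a$ of $U$, for which $\sum_a\|a_g\|^2\le p_g$:
$$\mathbb E\|U'(\hat v+b)\|^2\le\mathbb E\sum_gp_g\|\psi_g\|^2+\mathbb E\sum_{jk}\|A_{jk}\|^2\le\theta\,\mathbb E\|r\|^2+\frac Cm.$$
Since $\|U'\hat v\|=\|\hat v-v^*\|$, (11) yields (6).

*Step 5: Unrestricted effects.* Applying $\nu_g$ orthonormal contrasts to cohort $g$, write $S_g=(N_g+B_g)'(N_g+B_g)$. Here $N_g$ has independent $\mathcal N(0,\Sigma_g)$ rows, and $B_g$ is non-stochastic and vanishes in untreated periods. The vector $\mu_g=B_gv_g$ is the same for all $v\in\mathcal V$. The solution $\gamma$ does not depend on the $B_g$, so $\hat v$ is affine in $(\mu_g)$ given the $N_g$.

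The law of $N_g$ is invariant under left multiplication by orthogonal matrices. Hence $\mathbb EQ(\hat v-v^*)$ is unchanged if each $\mu_g$ is multiplied by an independent uniform orthogonal matrix. Since $Q$ is quadratic, only the first two moments of $(\mu_g)$ then matter. We may therefore replace $B_g$ by an independent matrix with independent $\mathcal N(0,B_g'B_g/\nu_g)$ rows.

This is the case already treated, with covariances $\Sigma_g+B_g'B_g/\nu_g$. Both $v^*$ and the restriction of $Q$ to $\mathcal U$ are unchanged. The oracle variance rises by $\sum_g\|\mu_g\|^2/(\nu_gI_g)\le(1+2/I_{\min})\sigma_\tau^2$, which gives (6). ∎

### Proof of Theorem 3

Treat the split as uniformly random, and let $B_k$ be the unselected part of cell $k$. Given the split and the selected outcomes, $\hat v$ is a fixed element of the bounded set $\mathcal V_M$. The conditional mean of $\sum_k\hat v_k'\bar X_{B_k}$ is therefore $\tau_w$ with each cell's average effects replaced by their averages over $B_k$. Averaging over splits proves unbiasedness.

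For the variance bound, take $c_0=2^{-14}$, and put $u=\hat v-v^\circ$ and $V^+=V^\circ+\sigma_\tau^2$. If $\tilde v$ minimizes $|v|$ on $\mathcal V$, then $\lambda|v^\circ|^2\le V^\circ\le Q(\tilde v)\le M\lambda|\tilde v|^2$. So $v^\circ\in\mathcal V_M$, and always
$$Q(u)\le Q(\hat v)\le M^2\lambda|\tilde v|^2\le M^2V^\circ.\tag{12}$$

*Step 1: The estimated first-order condition.* Fix a cell $k$ with donor $g$. Let $j$ be uniform in $g$, and let bars denote averages over the $h\ge I_g/3$ selected units. For independent random vectors $f_i$,
$$\mathbb E\|\bar f-\mathbb Ef_j\|^2\le\mathbb E\|f_j\|^2/h.\tag{13}$$
Indeed, after centering at $\mathbb Ef_j$, the expected inner product of two distinct draws is $-\sum_i\|\mathbb Ef_i-\mathbb Ef_j\|^2/(I_g(I_g-1))\le0$.

Let $\zeta_i$ be the coordinates $t<e_g$ of $X_i-\mathbb EX_j$, standardized so that $\operatorname{Var}[\zeta_j]=\mathbb I$. Each $\zeta_i$ has mean zero. Let $y_i=v_k^{\circ\prime}(X_i-\mathbb EX_j)$ and $s_k^2=\mathbb Ey_j^2$, so that $\sum_ks_k^2/I_k=V^+$. Define
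$$\xi_k=\overline{\zeta y}-\mathbb E[\zeta_jy_j]-\bar\zeta\bar y,\qquad\Xi^2=\sum_k\|\xi_k\|^2/I_k.$$
By Cauchy–Schwarz, $\mathbb E\|\zeta_jy_j\|^2\le Ke_gs_k^2$. Moreover,
$$\bar y^4\le\bar y^2\,\overline{y^2}\le s_k^2\bar y^2+\tfrac12\bar y^4+\tfrac12\big(\overline{y^2}-s_k^2\big)^2,$$
so (13) gives $\mathbb E\bar y^4\le3Ks_k^4/h$. The same argument applies to each coordinate of $\bar\zeta$. Hence $\mathbb E\|\xi_k\|^2\le8Ke_gs_k^2/h$, and $\mathbb E\Xi^2\le24KqV^+$.

Since $u_k$ vanishes for $t\ge e_g$, we can write $u_k'(X_i-\mathbb EX_j)=a_k'\zeta_i$, with $Q(u)=\sum_k\|a_k\|^2/I_k$. Optimality of $v^\circ$ gives
$$\sum_ka_k'\,\mathbb E[\zeta_jy_j]/I_k=0.\tag{14}$$
For the bilinear form of $\hat Q$, it follows that
$$|\hat Q(u,v^\circ)|=\Big|\sum_ka_k'\xi_k/I_k\Big|\le\Xi\sqrt{Q(u)}.\tag{15}$$

*Step 2: A lower bound on $\hat Q$.* Generate the split in donor $g$ by drawing independent uniform labels and selecting the $h$ smallest. By Hoeffding's inequality, all units with labels at most $1/4$ are selected, except with probability $\exp(-I_g/72)$. Let $z_i=2(1,\zeta_i')'$ for these units and $z_i=0$ for the others. The $z_i$ are independent, with $\mathbb E[z_jz_j']=\mathbb I$ and $\mathbb E(a'z_j)^4\le16K$ for unit vectors $a$.

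The function $\varphi(x)=\min(x^2,16K)$ is $8\sqrt K$-Lipschitz and satisfies $\varphi(x)\ge x^2-x^4/(64K)$. Thus $\mathbb E\varphi(a'z_j)\ge3/4$. By symmetrization and contraction,
$$\mathbb E\sup_{\|a\|=1}\Big(\mathbb E\varphi(a'z_j)-\frac1{I_g}\sum_i\varphi(a'z_i)\Big)\le16\sqrt{Ke_g/I_g}\le\frac18.$$
By the bounded differences inequality, the supremum exceeds $1/4$ with probability at most $\exp(-2c_0I_g/K^2)$. Outside these two events $I_g^{-1}\sum_iz_iz_i'\succeq\mathbb I/2$, and so for every $a$,
$$\min_b\overline{(b+a'\zeta)^2}\ge\frac{I_g}{8h}\|a\|^2\ge\frac{\|a\|^2}4.$$

We have $c_0I_g/K^2\ge e_g$, and each value of $e_g$ occurs at most twice. A union bound over donors therefore shows that $\hat Q\ge Q/4$ on $\mathcal U$, except with probability $\exp(-c_0I_0/K^2)$.

*Step 3: The error in the weights.* Since $\mathcal V_M$ is convex and contains $v^\circ$, optimality of $\hat v$ gives $\hat Q(u)\le-\hat Q(u,v^\circ)$. On the event of Step 2, (15) then gives $Q(u)\le16\Xi^2$. Using (12) on its complement,
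$$\mathbb EQ(u)\le C\delta V^+.\tag{16}$$

*Step 4: The variance.* The difference $\hat\tau^{\rm cf}-\hat\tau^\circ$ is the average over splits of $\Delta=\sum_ku_k'\bar X_{B_k}$. Given the split and the selected outcomes, $\Delta$ has mean zero. Its conditional variance is at most $4Q(u)$, because $|B_k|\ge I_k/2$. By Jensen's inequality,
$$\mathbb E(\hat\tau^{\rm cf}-\hat\tau^\circ)^2\le C\delta V^+.\tag{17}$$

Let $\bar\Sigma_{B_k}$ be the average of $\Sigma_i$ over $B_k$. The same conditioning and (14) give
$$\mathbb E[(\hat\tau^\circ-\tau_w)\Delta]=\mathbb E\sum_ku_k'(\bar\Sigma_{B_k}-\bar\Sigma_k)v_k^\circ/I_k.$$
This vanishes in case (b). In case (a), $u_k'(\bar\Sigma_{B_k}-\bar\Sigma_k)v_k^\circ$ equals $a_k'$ times the difference between the averages of $\mathbb E[\zeta_iy_i]$ over $B_k$ and over the cell. Apply (13) to $B_k$, followed by Cauchy–Schwarz and (16). The expectation is at most $C\delta V^+$ in absolute value. Together with (17), this proves the theorem. ∎

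### Proof of Proposition 4

For each split, (15) gives
$$0\le\hat Q(v^\circ)-\hat Q(\hat v)\le-2\hat Q(u,v^\circ)\le2\Xi\sqrt{Q(u)},$$
which has expectation at most $C\delta V^+$. By (13), $\mathbb E|\overline{y^2}-\bar y^2-s_k^2|\le s_k^2(\sqrt{K/h}+1/h)$ in each cell. Hence $\mathbb E|\hat Q(v^\circ)-V^+|\le C\sqrt\delta\,V^+$, and $\hat\sigma^2/V^+\to_p1$.

By (17), it remains to show that $\hat\tau^\circ$ is asymptotically normal in case (a). Its error is the sum of the independent terms $(y_i-\mathbb Ey_i)/I_g$. Their fourth moments add up to at most
$$16K\sum_gs_g^4/I_g^3\le16K(V^+)^2/I_0=o\big((V^\circ)^2\big).$$
Lyapunov's theorem completes the proof. ∎
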